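\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{subs}[equation]{}

\newcommand{\g}{\mathfrak g}
\newcommand{\ap}{\alpha}
\newcommand{\esi}{\varepsilon}
\newcommand{\HD}{\widehat\Delta}
\newcommand{\TD}{\widetilde\Delta}
\newcommand{\HW}{\widehat W}
\newcommand{\gA}{\mathcal A}
\newcommand{\gB}{\mathcal B}
\newcommand{\gC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Shi}{\mathrm{Shi}}
\newcommand{\hot}{\mathrm{ht}}
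\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Minimax ideals and minimax regions of deformed Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ad-nilpotent ideal, affine Weyl group, Catalan arrangement, Shi arrangement}
\subjclass[2020]{17B22, 20F55, 52C35}
\maketitle

\noindent
Let $\Delta$ be the root system of a complex simple Lie algebra $\g$ of rank $p$.
The {\sf ad}-nilpotent ideals of a Borel subalgebra correspond to the upper ideals $I$
of the poset $\Delta^+$ and, by a theorem of Shi \cite{shi97}, to the dominant regions
$R_I$ of the Catalan arrangement. Each $R_I$ has an alcove nearest to the origin
\cite{CP} and, if it is bounded, a farthest one \cite{som}. Panyushev \cite{mima} calls
$I$ {\it minimax\/} if these alcoves coincide, that is, if $R_I$ is an alcove. We use the
same word for any region of an arrangement that is a single alcove.

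The main results of \cite{mima} on minimax ideals are a formula for their number, proved
case by case, and a description of their generators for $\mathfrak{sl}_{n+1}$ and
$\mathfrak{sp}_{2n}$. That paper asks for a uniform formula and a uniform proof, for a
description of the union of the minimax regions, and for the faces and the Ehrhart
quasi-polynomial of a polytope $D_{mm}$ whose integral points parametrize the minimax
ideals. It also asks for the distribution of the number of generators in all types, and
predicts that it is the same for $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n+1}$.
Since then, the minimal alcoves, floors and ceilings of the extended Catalan and Shi
arrangements $\Cat^m$ and $\Shi^m$ have been studied in
\cite{ath,AT,th1,th2,DFHM}. In type $\mathbf A$, the Motzkin numbers of \cite{mima}
have reappeared in the enumeration of simultaneous core partitions, cf.\ \cite{FV,AL}.
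We know of no later work that settles the questions above.

This paper characterizes and counts the minimax regions for every $\Delta$, for every
$m$, and in every Weyl chamber. The general arguments do not use the classification
of root systems.

Our first result (Theorem~\ref{crit}) concerns the arrangement of all affine root
hyperplanes of level at most $r$ with respect to an arbitrary point. Both $\Cat^m$
and $\Shi^m$ are of this form, with $r=m$. We prove that a bounded region is minimax if
and only if no ceiling and floor differ by an affine root, and also if and only if no
hyperplane of level at most $2r$ cuts it. The bound $2r$ is sharp. For ideals, the
criterion reads as follows. Let $\Gamma(I)$ be the set of generators of $I$, and
$\Xi(I)$ the set of maximal elements of $\Delta^+\setminus I$. If $I$ contains no simple
roots, then
\[
 I \text{ is minimax}\quad\Longleftrightarrow\quad
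 \bigl(\Gamma(I)+\Xi(I)\bigr)\cap\Delta=\varnothing .
\]
For $\mathfrak{sl}_{n+1}$, this is the condition of non-meeting generators found in
\cite{mima}. We also obtain inequalities defining the union of the minimax regions.

In Section~\ref{count} we turn to enumeration. Let $c_1,\dots,c_p$ be the coefficients of
the highest root, $c_0=1$, and let $f$ be the index of connection. The generating function
of the dominant minimax regions of $\Cat^m$, by their floors and ceilings of all levels, is
\[
 \frac1f\,[x]\prod_{i=0}^p\ \sum_{j=-m}^m t_jx^{jc_i},
\]
where $[x]$ denotes the coefficient of $x$. The formula of \cite{mima} is the case
$m=1$, $t_j=1$. We deduce the distribution of the number of generators in all types, which
confirms the prediction mentioned above. Next, we count the minimax regions of every
truncation of the affine arrangement to an interval of levels (Theorem~\ref{interval}).
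For $\Shi^m$, their number is
\[
 \sum_{J}(-1)^{\#J}\,(mh+1-2mc_J)^p ,
\]
where $h$ is the Coxeter number and $J$ runs over the subsets of $\{0,\dots,p\}$ with
$c_J:=\sum_{i\in J}c_i\le h/2$. One might hope for a product formula of Fuss--Catalan
type for the dominant minimax regions. Theorem~\ref{in-m} shows that there is none.
The questions on $D_{mm}$ are answered in Section~\ref{polytope}.

\section{Notation and other preliminaries}\label{prelim}

\begin{subs}{\bf Main notation.}
$V$ is the Euclidean space spanned by $\Delta$, and $W$ is the Weyl group.
The simple roots are $\ap_1,\dots,\ap_p$, and $\theta=\sum_{i\ge1}c_i\ap_i$ is the highest
root. With $c_0=1$, we have $\sum_{i=0}^pc_i=h$.

$Q^\vee\subset P^\vee$ are the coroot and coweight lattices, and $f=[P^\vee:Q^\vee]$.
The fundamental coweights are $\varpi_1^\vee,\dots,\varpi_p^\vee$, and $\rho^\vee$ is their
sum. We set $\varpi_0^\vee=0$.

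For $J\subset\{0,\dots,p\}$, put $c_J=\sum_{i\in J}c_i$ and
$\varpi_J^\vee=\sum_{i\in J}\varpi_i^\vee$.

$\gC$ is the open fundamental chamber, $\gA$ is the fundamental alcove, and
$\HW=W\ltimes Q^\vee$ is the affine Weyl group. It acts simply transitively on the
alcoves \cite{hump}.

$\HD=\Delta+\BZ\delta$ is the set of real affine roots, and $\TD=\HD\cup\BZ\delta$.
We view $a=\mu+j\delta\in\TD$ as the function $a(x)=(\mu,x)+j$ on $V$, and write
$\bar a=\mu$. Put $\ap_0=\delta-\theta$, so that $\sum_{i=0}^pc_i\ap_i=\delta$.

For $a\in\HD$, $\cH_a$ is the zero set of $a$. We also write
$\cH_{\mu,j}=\{x\mid(\mu,x)=j\}$.
\end{subs}

\begin{subs}{\bf Regions and walls.}
All our arrangements consist of hyperplanes $\cH_a$. A {\it wall\/} of a region $R$ is a
hyperplane supporting a facet of $R$, and a hyperplane {\it cuts\/} $R$ if it meets the open
set $R$. Let $\Pi_R$ be the set of $a\in\HD$ such that $a$ is positive on $R$ and $\cH_a$ is
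a wall. An alcove is a region if and only if all its walls belong to the arrangement.
We will use the following observation:
\begin{equation}\label{indec}
 \text{\it no element of $\Pi_R$ is a sum of two elements of $\TD$ that are positive on $R$.}
\end{equation}
Indeed, both summands would vanish on the corresponding facet, so each would equal the sum.

For an alcove $A$, the set $\Pi_A$ is a base of $\HD$. In particular, two of its elements
never differ by an element of $\HD$. Each $a\in\TD$ that is positive on $A$ is a
non-negative integral combination of $\Pi_A$, and $\hot_A(a)$ is the sum of the
coefficients. A {\it splitting\/} of $a$ (relative to $A$) is an expression $a=u+v$ with
$u,v\in\TD$ positive on $A$. If $a\in\HD\setminus\Pi_A$ is positive on $A$, then it has a
splitting: some $\ap\in\Pi_A$ occurring in $a$ has $(\bar a,\bar\ap)>0$, and then
$a-\ap\in\TD$.
\end{subs}

The next lemma is well known, cf.\ \cite[Lemma\,2.1]{ath}.

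\begin{lem}\label{three}
Suppose $u,v,w\in\TD$, and both $u+v$ and $u+v+w$ lie in $\HD$. Then $u+w\in\TD$ or
$v+w\in\TD$.
\end{lem}
\begin{proof}
If two elements of $\Delta\cup\{0\}$ have negative inner product, their sum lies in
$\Delta\cup\{0\}$. Assume that the conclusion fails, and put $\sigma=\bar u+\bar v+\bar w$.
Then $(\bar u,\bar w),(\bar v,\bar w)\ge0$. Since $\sigma-\bar u$ and $\sigma-\bar v$ are not
in $\Delta\cup\{0\}$, we also have $(\sigma,\bar u),(\sigma,\bar v)\le0$. Hence
$0\ge(\sigma,\bar u+\bar v)\ge(\bar u+\bar v,\bar u+\bar v)>0$, which is absurd.
\end{proof}

\begin{subs}{\bf Ideals.}\label{ideals}
An {\it ideal\/} is an upper set of the poset $\Delta^+$. It is {\it strictly positive\/} if it
contains no simple roots. Write $I^c=\Delta^+\setminus I$. By \cite{shi97}, the sets
\[
 R_I=\{x\in\gC\mid(\beta,x)>1\text{ for }\beta\in I,\ \ (\beta,x)<1\text{ for }\beta\in I^c\}
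\]
are non-empty, and they are exactly the dominant regions of the Catalan arrangement.
If $I$ is strictly positive, then $R_I$ is bounded. The hyperplane $\cH_{\beta,1}$ is a wall
of $R_I$ if and only if removing $\beta$ from $I$, or adding it to $I$, produces an ideal. This
means that $\beta\in\Gamma(I)\cup\Xi(I)$.
\end{subs}

\section{Centred arrangements and minimal alcoves}\label{minimal}

For integers $k\le l$, let $\cT^{[k,l]}$ be the arrangement of the hyperplanes
$\cH_{\beta,j}$ with $\beta\in\Delta^+$ and $k\le j\le l$. For $m\ge1$, put
$\Cat^m=\cT^{[-m,m]}$ and $\Shi^m=\cT^{[1-m,m]}$. These two arrangements have the same
dominant regions.

\begin{defn}
Fix a point $z\in V$ and a real number $r\ge0$. The {\it level\/} of $\cH_a$ is $|a(z)|$. The
{\it centred arrangement\/} $\gB(z,r)$ consists of the hyperplanes of level at most $r$.
If $R$ is a region of $\gB(z,r)$, then $a\in\Pi_R$ is called a {\it floor\/} if $a(z)<0$, and a
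{\it ceiling\/} if $a(z)>0$. An alcove $A$ is {\it minimal\/} if $\ap(z)\ge-r$ for all
$\ap\in\Pi_A$.
\end{defn}

Clearly, $\Cat^m=\gB(0,m)$. Since $0<(\beta,\rho^\vee/h)<1$ for $\beta\in\Delta^+$, we also
have $\Shi^m=\gB(\rho^\vee/h,m)$. For these two arrangements, the theory of minimal alcoves
is due to Shi \cite{shi87}, Cellini and Papi \cite{CP}, Athanasiadis \cite{ath} and Thiel
\cite{th2}; see also \cite{DFHM}. We prove what we need for arbitrary $z$ and $r$.
Exchange arguments based on Lemma~\ref{three} were used in \cite{som,ath}.

\begin{lem}\label{exist}
Every region $R$ of $\gB(z,r)$ contains a minimal alcove.
\end{lem}
\begin{proof}
Choose an alcove $A\subset R$ whose barycentre is as close to $z$ as possible. Suppose
$\ap(z)<-r$ for some $\ap\in\Pi_A$. Then $\cH_\ap\notin\gB(z,r)$, so the mirror image of $A$
in $\cH_\ap$ lies in $R$. Its barycentre is closer to $z$, a contradiction.
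\end{proof}

\begin{lem}\label{split}
Let $A$ be a minimal alcove. Suppose $b\in\HD\setminus\Pi_A$ is positive on $A$ and $b(z)<0$.
Then $b$ has a splitting $b=b_1+b_2$ such that
\begin{itemize}
\item[\sf(i)] $b_1(z)\le r$ and $b_2(z)\le r$;
\item[\sf(ii)] if $b(z)<-r$, then $b_1(z)<0$ and $b_2(z)<0$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $\hot_A(b)$. Among the finitely many splittings with
$b_1(z)\le b_2(z)$, choose one with $b_2(z)$ least. If $b_2(z)<0$, both claims hold.
So let $b_2(z)\ge0$.

Assume that $b_1(z)<-r$. Then $b_1$ is not a positive multiple of $\delta$, so $b_1\in\HD$.
Also, $b_1\notin\Pi_A$, because $A$ is minimal. By induction, there is a splitting $b_1=u+v$
with $u(z),v(z)<0$. By Lemma~\ref{three}, we may assume that $u+b_2\in\TD$. Then
$b=v+(u+b_2)$ is a splitting in which both summands take a value less than $b_2(z)$ at $z$.
This contradicts our choice.

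Hence $b_1(z)\ge-r$. It follows that $b_2(z)\le b(z)+r<r$, which gives (i). It also follows
that $b(z)\ge-r$, so (ii) is vacuous.
\end{proof}

\begin{lem}\label{gate}
Let $A$ be a minimal alcove in a region $R$ of $\gB(z,r)$. If $b\in\TD$ is positive on $A$
and $b(z)\le r$, then $b$ is positive on $R$.
\end{lem}
\begin{proof}
This is clear if $b\in\BZ\delta$ or $\cH_b\in\gB(z,r)$. Otherwise $b\in\HD$ and $b(z)<-r$, so
$b\notin\Pi_A$. Now apply Lemma~\ref{split} and induction on $\hot_A(b)$.
\end{proof}

\section{Minimax regions and ideals: a criterion}\label{general}

\begin{defn}
A ceiling $a$ and a floor $b$ of a region {\it meet\/} if $a-b\in\HD$.
\end{defn}

The following theorem accounts for all the walls of a region that are not walls of its
minimal alcove.

\begin{thm}\label{walls}
Let $A$ be a minimal alcove in a region $R$ of $\gB(z,r)$, and let
$a\in\Pi_R\setminus\Pi_A$. Then $a$ is a ceiling of $R$, and it meets a floor
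$b\in\Pi_R\cap\Pi_A$ such that $\cH_{a-b}$ cuts $R$ and has level at most $2r$.
\end{thm}
\begin{proof}
We have $|a(z)|\le r$, and $a$ has a splitting relative to $A$. Consider any splitting. By
\eqref{indec}, one of the summands, say $c$, is not positive on $R$. Then $c\in\HD$, and
$c(z)>r$ by Lemma~\ref{gate}. The other summand $b=a-c$ therefore has $b(z)<0$. So
$b\in\HD$, and $b$ is positive on $R$ by Lemma~\ref{gate}. Thus every splitting of $a$ has
exactly one summand $b$ that is positive on $R$. Choose the splitting $a=b+c$ with
$\hot_A(b)$ least.

Assume that $b\notin\Pi_A$. By Lemmas~\ref{split}(i) and \ref{gate}, there is a splitting
$b=b_1+b_2$ with both $b_1$ and $b_2$ positive on $R$. By Lemma~\ref{three}, we may assume
that $b_2+c\in\TD$. Then $a=b_1+(b_2+c)$ is a splitting with $b_1$ positive on $R$ and
$\hot_A(b_1)<\hot_A(b)$. This is a contradiction.

Hence $b\in\Pi_A$, and so $-r\le b(z)<0$. The hyperplane $\cH_b$ is a wall of $A$ that
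belongs to the arrangement. Therefore it is a wall of $R$, and $b$ is a floor. Next,
$a(z)=b(z)+c(z)>0$, so $a$ is a ceiling. Finally, $c=a-b$ is positive on $A$ but not on $R$,
so $\cH_c$ cuts $R$; and $r<c(z)=a(z)-b(z)\le2r$.
\end{proof}

\begin{thm}\label{crit}
For a bounded region $R$ of $\gB(z,r)$, the following conditions are equivalent:
\begin{itemize}
\item[\sf(i)] $R$ is minimax;
\item[\sf(ii)] no two elements of $\Pi_R$ differ by an element of $\HD$;
\item[\sf(iii)] no ceiling of $R$ meets a floor of $R$;
\item[\sf(iv)] no hyperplane of level at most $2r$ cuts $R$.
\end{itemize}
In particular, this applies to all bounded regions of $\Cat^m$ and $\Shi^m$.
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are clear.
Suppose (iii) or (iv) holds, and let $A\subset R$ be a minimal alcove (Lemma~\ref{exist}).
Then $\Pi_R\subset\Pi_A$ by Theorem~\ref{walls}. Being bounded, $R$ has at least $p+1$
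walls. Hence $\Pi_R=\Pi_A$ and $R=A$.
\end{proof}

\begin{exa}
The bound in (iv) is sharp for $\Cat^m$, for every $m$. Take $\Delta$ of type
$\mathbf A_3$. There is an alcove $A$ such that the elements of $\Pi_A$, in their cyclic
order, take the values $(-m,2m,-m,1)$ at the origin (see the proof of
Proposition~\ref{master}). For the mirror image of $A$ in its second wall, the values are
$(m,-2m,m,1)$. So these two alcoves make up a region of $\Cat^m$, and the only hyperplane
that cuts it has level $2m$.
\end{exa}

We now specialize to ideals.

\begin{thm}\label{crit-id}
For an ideal $I\subset\Delta^+$, the following conditions are equivalent:
\begin{itemize}
\item[\sf(i)] $I$ is minimax;
\item[\sf(ii)] $I$ is strictly positive and $\gamma+\xi\notin\Delta$ for all
$\gamma\in\Gamma(I)$, $\xi\in\Xi(I)$;
\item[\sf(iii)] $I\subset(I+I)\cup(I^c+I^c)$.
\end{itemize}
\end{thm}
\begin{proof}
Take $z=0$ and $r=1$. Each of the conditions implies that $I$ is strictly positive, so we may
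assume that $R_I$ is bounded. By \ref{ideals}, the floors of $R_I$ are the roots
$\gamma-\delta$ with $\gamma\in\Gamma(I)$, and the ceilings are the roots $\delta-\xi$ with
$\xi\in\Xi(I)$. Their differences are $2\delta-(\gamma+\xi)$. Hence
(i)$\Leftrightarrow$(ii) by Theorem~\ref{crit}.

Suppose (iii) holds. On $R_I$, the roots in $I+I$ exceed $2$, while those in $I^c$ and
$I^c+I^c$ lie between $0$ and $2$. So no hyperplane of level $2$ cuts $R_I$, and (i) follows
from Theorem~\ref{crit}.

Conversely, let $I$ be minimax and $\beta\in I$. Let $n$ be the largest number of roots from
$I$ with sum $\beta$. By \cite[Theorem\,4.3]{mima}, the least number of roots from $I^c$ with
sum $\beta$ is $n+1$. If $n=1$, then $\beta\in I^c+I^c$. If $n\ge2$, then one of the $n$
summands, say $\gamma$, has $(\beta,\gamma)>0$. Then $\beta-\gamma$ is a root that dominates
another summand. So $\beta-\gamma\in I$ and $\beta\in I+I$.
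\end{proof}

\begin{exa}
Let $\g=\mathfrak{sl}_{n+1}$, and write $(i,j)$ for $\esi_i-\esi_j$. Suppose a strictly positive
ideal has generators $(a_1,b_1),\dots,(a_k,b_k)$, with $a_1<\dots<a_k$. Put $a_0=0$ and
$b_{k+1}=n+2$. Then $\Xi(I)=\{(a_i+1,b_{i+1}-1)\mid0\le i\le k\}$. Condition (ii) says that
$b_j\ne a_i+1$ for all $i,j$. This recovers \cite[Corollary\,6.5]{mima}.
\end{exa}

Condition (iii) yields a description of the set considered in Question~2 of
\cite[Section\,7]{mima}.

\begin{cor}\label{union}
The union of the closed dominant minimax regions of $\Cat^1$ is the closure of the set of
all $x\in\gC$ with the following property: each $\beta\in\Delta^+$ either satisfies
$(\beta,x)<1$, or satisfies $(\beta,x)>1$ and is a sum of positive roots $\mu,\nu$ with
\[
 \bigl((\mu,x)-1\bigr)\bigl((\nu,x)-1\bigr)>0 .
\]
\end{cor}

\begin{cor}\label{simplex}
In type $\mathbf A$, every region of $\gB(z,r)$ that is a simplex is an alcove.
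\end{cor}
\begin{proof}
The $p+1$ inner normals $\bar a$ ($a\in\Pi_R$) satisfy a linear relation with positive
coefficients, and any $p$ of them are independent. If $\esi_i-\esi_j$ is drawn as an arrow
$i\to j$, they therefore form a directed cycle. Two of its arrows share neither a head nor a
tail, so their difference is not a root. Now apply Theorem~\ref{crit}.
\end{proof}

\section{Counting minimax regions}\label{count}

All the formulae of this section come from one identity. It rests on the parametrization of
alcoves by the extended affine Weyl group, which is used in a similar way in \cite{LP,yosh}.

\begin{prop}\label{master}
Let $\varphi$ be a finitely supported function on $\HD$ with values in a commutative
$\mathbb Q$-algebra. Then
\[
 \sum_{A}\ \prod_{a\in\Pi_A}\varphi(a)=\frac1f\sum_{v\in W}\,[x]\prod_{i=0}^p\
 \sum_{j\in\BZ}\varphi\bigl(v(\bar\ap_i)+j\delta\bigr)x^{jc_i},
\]
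where $A$ runs over all alcoves.
\end{prop}
\begin{proof}
For $v\in W$ and $\lambda\in P^\vee$, the set $A=v(\gA)+\lambda$ is an alcove. Since $\HW$ has
index $f$ in $W\ltimes P^\vee$, every alcove arises from exactly $f$ pairs $(v,\lambda)$.
We have $\Pi_A=\{v(\bar\ap_i)+j_i\delta\mid0\le i\le p\}$, where
\[
 j_0=1+(v(\theta),\lambda),\qquad j_i=-(v(\ap_i),\lambda)\quad(i\ge1).
\]
For fixed $v$, the map $\lambda\mapsto(j_0,\dots,j_p)$ is a bijection from $P^\vee$ onto the
set of integral solutions of $\sum_ic_ij_i=1$. Summing over all pairs gives the identity.
\end{proof}

For a region $R$ of $\Cat^m$, let $n_j(R)$ be the number of $a\in\Pi_R$ with $a(0)=j$. Thus, for
$j>0$, $n_{-j}(R)$ and $n_j(R)$ count the floors and the ceilings of level $j$.

\begin{thm}\label{dominant}
Let $R$ run over the dominant minimax regions of $\Cat^m$. Then
\[
 \sum_R\ \prod_{j=-m}^mt_j^{\,n_j(R)}=\frac1f\,[x]\prod_{i=0}^p\ \sum_{j=-m}^mt_jx^{jc_i}.
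\]
\end{thm}
\begin{proof}
Apply Proposition~\ref{master} with $\varphi(a)=t_{a(0)}$ if $|a(0)|\le m$, and $\varphi(a)=0$
otherwise. This function is $W$-invariant. So the $\#W$ terms on the right are equal, and
all $\#W$ Weyl chambers contribute equally on the left.
\end{proof}

Let $\ap$ be a simple root. By \cite[Section\,3]{norm}, $\cH_{\ap,0}$ is a wall of $R_I$ if
and only if $\g_{-\ap}$ normalizes the {\sf ad}-nilpotent ideal attached to $I$. Hence
$n_0(R_I)$ is the semisimple rank of the normalizer. Together with \ref{ideals}, this gives
the following.

\begin{cor}\label{gen}
The sum of $t^{\#\Gamma(I)}u^{n_0(R_I)}s^{\#\Xi(I)}$ over the minimax ideals equals
\[
 \frac1f\,[x]\prod_{i=0}^p\bigl(tx^{-c_i}+u+sx^{c_i}\bigr).
\]
In particular, it is the same for $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n+1}$, because
these algebras have the same $f$ and the same multiset $\{c_i\}$.
\end{cor}

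Let $\cF_{mm}(\g;t)$ be the value of this sum at $u=s=1$. In \cite{mima}, it was found for
$\mathfrak{sl}_{n+1}$ and $\mathfrak{sp}_{2n}$. To state the remaining cases, put
\[
 X_j(n)=[y^j]\,(ty^{-1}+1+y)^n=\sum_{k\ge0}\frac{n!\,t^k}{k!\,(k+j)!\,(n-2k-j)!}\qquad(j\ge0).
\]

\begin{cor}
We have
\begin{align*}
 \cF_{mm}(\mathfrak{so}_{2n+1};t)&=X_0(n-1)+tX_1(n-1),\\
 \cF_{mm}(\mathfrak{so}_{2n};t)&=(1+3t)X_0(n-3)+(2t+3t^2)X_1(n-3)+t^3X_2(n-3).
\end{align*}
For the exceptional algebras, the polynomials are as follows.
\[
\begin{array}{c|l|l|r}
 \g&c_0,\dots,c_p\ (\text{reordered})&\cF_{mm}(\g;t)&t=1\\ \hline
 \mathbf G_2&1,2,3&1+2t&3\\
 \mathbf F_4&1,2,2,3,4&1+11t+5t^2&17\\
 \mathbf E_6&1,1,1,2,2,2,3&1+16t+33t^2+17t^3&67\\
 \mathbf E_7&1,1,2,2,2,3,3,4&1+28t+91t^2+83t^3+14t^4&217\\
 \mathbf E_8&1,2,2,3,3,4,4,5,6&1+53t+255t^2+368t^3+147t^4+10t^5&834
\end{array}
\]
\end{cor}
\begin{proof}
Put $w=tx^{-1}+x$. In the orthogonal cases, $f$ of the $c_i$ equal $1$ and the others equal
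$2$. So only the odd part of $(1+w)^f$ contributes to the coefficient of $x$. For
$\mathfrak{so}_{2n+1}$, we have $f=2$ and the odd part is $2w$. For $\mathfrak{so}_{2n}$, we
have $f=4$ and the odd part is
\[
 4(w+w^3)=4\bigl(x^3+(1+3t)x+(t+3t^2)x^{-1}+t^3x^{-3}\bigr).
\]
It remains to note that $[y^{-1}](ty^{-1}+1+y)^n=tX_1(n)$. The table is obtained by
expanding the product in Corollary~\ref{gen}. Its last column agrees with \cite{mima}.
\end{proof}

Let $M_m$ be the number of dominant minimax regions of $\Cat^m$. To see how it depends on $m$,
let $L(s)$ be the number of solutions of $\sum_{i=0}^pc_in_i=s$ in non-negative integers.
The generating function $\prod_i(1-x^{c_i})^{-1}$ has degree $-h$. Hence, for all $s>-h$,
$L(s)$ agrees with a quasi-polynomial whose period divides $\mathrm{lcm}(c_i)$; see
\cite[Ch.\,4]{stan}. This quasi-polynomial is computed in \cite{suter}.

\begin{thm}\label{in-m}
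Suppose $p\ge2$. For all $m\ge1$,
\[
 M_m=\frac1f\sum_{J:\ 2c_J<h}(-1)^{\#J}\,L\bigl(m(h-2c_J)+1-c_J\bigr).
\]
For the classical types, $M_m$ is a polynomial in $m$. For $\mathbf G_2$, we have
$M_m=\lceil4m(m+1)/3\rceil$, which is not a rational function of $m$.
\end{thm}
\begin{proof}
By Theorem~\ref{dominant},
\[
 fM_m=[x^{mh+1}]\prod_{i=0}^p\frac{1-x^{(2m+1)c_i}}{1-x^{c_i}}
 =\sum_J(-1)^{\#J}L\bigl(mh+1-(2m+1)c_J\bigr).
\]
If $2c_J\ge h$, the argument of $L$ is negative, because $h\ge3$. If $2c_J<h$, it exceeds
$-h$, so the quasi-polynomial applies. In type $\mathbf A$, its period is $1$. In the other
classical types, its period divides $2$ and $h$ is even, so the parity of each argument is
independent of $m$.

For $\mathbf G_2$, we get $M_m=L(6m+1)-L(4m)-L(2m-1)$, where $L(s)$ is the integer nearest to
$(s+3)^2/12$. This equals $4m(m+1)/3$ for $m\equiv0,2\pmod3$, and it is larger by $1/3$ for
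$m\equiv1\pmod3$.
\end{proof}

The term with $J=\varnothing$ is the total number $\prod_i(mh+1+e_i)/(1+e_i)$ of dominant
regions, where the $e_i$ are the exponents \cite{ath,suter}. The case of $\mathbf G_2$ shows
that no rational expression in $m$, $h$ and the $e_i$ can give $M_m$ for all root systems.

We now drop the dominance condition and allow any interval of levels. Put
$[n]_q=1+q+\dots+q^{n-1}$. The Eulerian polynomial $A_p(q)$ is defined by
$\sum_{s\ge0}s^pq^s=A_p(q)/(1-q)^{p+1}$. For $v\in W$, let $d(v)$ be the sum of the $c_i$
($0\le i\le p$) such that $v(\bar\ap_i)$ is a negative root. Lam and Postnikov
\cite[Theorem\,10.1]{LP} proved that
\begin{equation}\label{euler}
 E(q):=\frac1f\sum_{v\in W}q^{d(v)}=A_p(q)\prod_{i=0}^p[c_i]_q .
\end{equation}

\begin{thm}\label{interval}
For any integers $k\le l$, the number of minimax regions of $\cT^{[k,l]}$ equals
\[
 [x^{lh+1}]\ E(x^{k+l})\prod_{i=0}^p[\,l-k+1\,]_{x^{c_i}} .
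\]
For $\Shi^m$, this number is $\sum_{J:\ 2c_J\le h}(-1)^{\#J}(mh+1-2mc_J)^p$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{master} to the indicator function of the set
$\{a\mid\cH_a\in\cT^{[k,l]}\}$. The root $\mu+j\delta$ lies in this set if and only if
$-l\le j\le-k$ (for $\mu$ positive) or $k\le j\le l$ (for $\mu$ negative). So the $i$-th factor
is $[l-k+1]_{x^{c_i}}$ times $x^{-lc_i}$ or $x^{kc_i}$, according to the sign of
$v(\bar\ap_i)$. The product of these monomials is $x^{-lh+(k+l)d(v)}$. This proves the first
formula.

For $\Shi^m$, we have $k+l=1$ and $l-k+1=2m$. By \eqref{euler},
\[
 E(x)\prod_{i=0}^p[2m]_{x^{c_i}}=\frac{A_p(x)}{(1-x)^{p+1}}\prod_{i=0}^p(1-x^{2mc_i})
 =\Bigl(\sum_{s\ge0}s^px^s\Bigr)\sum_J(-1)^{\#J}x^{2mc_J}.
\]
Now take the coefficient of $x^{mh+1}$.
\end{proof}

\begin{exa}
The Shi arrangement $\Shi^1$ of type $\mathbf A_{n-1}$ has $(n+1)^{n-1}$ regions. By
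Corollary~\ref{simplex} and Theorem~\ref{interval}, exactly
\[
 \sum_{0\le j\le n/2}(-1)^j\binom nj(n+1-2j)^{n-1}
\]
of them are simplices. For $n=2,3,4,5$, this gives $1,4,23,176$.
\end{exa}

\section{The polytope $D_{mm}$}\label{polytope}

In our notation, the polytope of \cite{mima} is
\[
 D_{mm}=\{x\in V\mid-1\le\ap_i(x)\le1\ \text{ for }i=0,\dots,p\}.
\]
By \cite[Proposition\,4.2]{mima}, the minimax ideals are in bijection with
$D_{mm}\cap Q^\vee$. The coordinates $y_i=\ap_i(x)$ identify $D_{mm}$ with the section of the
cube $[-1,1]^{p+1}$ by the hyperplane $\sum_ic_iy_i=1$.

\begin{prop}
Let $\{0,\dots,p\}=J_+\sqcup J_-\sqcup J_0$ and $e=1-c_{J_+}+c_{J_-}$. The conditions
$y_i=\pm1$ for $i\in J_\pm$ and $|y_i|<1$ for $i\in J_0$ define a non-empty subset of $D_{mm}$
in exactly two cases:
\begin{itemize}
\item[\sf(i)] $|e|<c_{J_0}$, when the subset has dimension $\#J_0-1$;
\item[\sf(ii)] $J_0=\varnothing$ and $e=0$, when it is a point.
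\end{itemize}
These subsets are the relatively open faces of $D_{mm}$. If $h$ is even, then $D_{mm}$ is
simple. If $h$ is odd, then it is affinely isomorphic to a hypersimplex.
\end{prop}
\begin{proof}
The relatively open faces of a hyperplane section are the non-empty sections of the
relatively open faces of the cube. If $J_0\ne\varnothing$, then $\sum_{i\in J_0}c_iy_i$ takes
all values in the open interval $(-c_{J_0},c_{J_0})$. This gives (i) and (ii). In case (ii),
$h=2c_{J_-}+1$. So, for even $h$, exactly $p$ of the defining inequalities are tight at each
vertex. If $h$ is odd, then $\Delta$ is of type $\mathbf A_{2n}$, and the numbers $(y_i+1)/2$
range over $[0,1]$ with sum $n+1$.
\end{proof}

For $\kappa\in P^\vee$, let $L_\kappa(s)$ count the solutions counted by $L(s)$ that satisfy
$\sum_in_i\varpi_i^\vee\equiv\kappa\pmod{Q^\vee}$. Summing over the characters $\chi$ of
$P^\vee/Q^\vee$, we have
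\[
 \sum_{s\ge0}L_\kappa(s)x^s=\frac1f\sum_\chi\chi(\kappa)^{-1}
 \prod_{i=0}^p\frac1{1-\chi(\varpi_i^\vee)x^{c_i}} .
\]
As before, $L_\kappa(s)$ agrees with a quasi-polynomial for $s>-h$.

\begin{thm}\label{ehrhart}
Let $t$ be a positive integer.
\begin{itemize}
\item[\sf(i)] The Ehrhart quasi-polynomial of $D_{mm}$ is
\[
 \#(tD_{mm}\cap Q^\vee)=\sum_{J:\ 2c_J\le h}(-1)^{\#J}\,
 L_{t\rho^\vee-(2t+1)\varpi_J^\vee}\bigl(t(h+1-2c_J)-c_J\bigr).
\]
The same formula with $L$ in place of each $L_\kappa$ gives $\#(tD_{mm}\cap P^\vee)$.
\item[\sf(ii)] If $\gcd(t,f)=1$, then $\#(tD_{mm}\cap P^\vee)=f\cdot\#(tD_{mm}\cap Q^\vee)$.
\item[\sf(iii)] $\vol(D_{mm})/\vol(\gA)$ equals the number of minimax regions of $\Shi^1$.
\end{itemize}
\end{thm}
\begin{proof}
(i) For $x\in P^\vee$, put $n_0=2t-(\theta,x)$ and $n_i=(\ap_i,x)+t$ for $i\ge1$. This identifies
$P^\vee$ with the integral solutions of $\sum_ic_in_i=t(h+1)$, and
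$x=\sum_in_i\varpi_i^\vee-t\rho^\vee$. The point $x$ lies in $tD_{mm}$ if and only if
$0\le n_i\le2t$ for all $i$. Apply inclusion--exclusion to the conditions $n_i\ge2t+1$.
Subtracting $2t+1$ from $n_i$ for each $i\in J$ gives the term indexed by $J$. Its argument is
negative if $2c_J>h$, and exceeds $-h$ otherwise.

(ii) The group $\HW$ is transitive on alcoves. Hence every class in $P^\vee/Q^\vee$ contains
some $\lambda$ such that a map $x\mapsto v(x)+\lambda$, with $v\in W$, preserves $\gA$.
This map permutes $\ap_0,\dots,\ap_p$, so it preserves $D_{mm}$. Therefore
$x\mapsto v(x)+t\lambda$ preserves $tD_{mm}\cap P^\vee$. As $W$ acts trivially on
$P^\vee/Q^\vee$, the latter map shifts all classes by $t\lambda$. If $\gcd(t,f)=1$, then
$t\lambda$ runs over all classes. So all classes contain equally many points of $tD_{mm}$.

(iii) The set where $y_i\ge1$ for $i\in J$ and $y_i\ge-1$ for $i\notin J$ is a translate of
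$(h+1-2c_J)\overline{\gA}$ if $2c_J\le h$, and has volume zero otherwise. Apply
inclusion--exclusion and compare with Theorem~\ref{interval}.
\end{proof}

The case $t=1$ of part (ii) is Theorem~5.5 of \cite{mima}, whose uniform proof was requested in
Question~4 there. The maps used above are a uniform substitute for the permutations exhibited
in \cite{mima} for each type. Formulae with a similar factor $1/f$ appear in \cite{norm}.

\section{Concluding remarks}

1. Theorem~\ref{interval} holds for all intervals, but the equivalence of (i) and (ii) in
Theorem~\ref{crit} does not. Let $k\le1$ and $k+l\ge3$. In type $\mathbf B_2$, consider the square
\[
 k<(\esi_1+\esi_2,x)<k+1,\qquad2-k<(\esi_1-\esi_2,x)<3-k .
\]
The only affine root hyperplane that cuts it is $\cH_{\esi_2,k-1}$. So it is a region of
$\cT^{[k,l]}$ made of two alcoves, although no two of its inner normals differ by a root.
The arrangements $\Cat^m$ and $\Shi^m$ are the cases $k+l=0$ and $k+l=1$. We do not know
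whether the equivalence holds for $k+l=2$ and $k\le0$.

2. Corollary~\ref{union} describes the union of the minimax regions by inequalities, but it
does not determine its topology. A minimax alcove may share no facet with any other. For
instance, take the ideal of $\mathfrak{sl}_5$ generated by $\ap_1+\ap_2$ and $\ap_3+\ap_4$. The
elements of $\Pi_{R_I}$, in cyclic order, take the values $(1,1,1,-1,-1)$ at the origin, and
reflection in any wall produces a wall of level $2$. Is the union of the closed minimax
regions always connected?

\end{document}
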